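\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\I{{\mathcal I}}
\def\ev{{\rm ev}}
\def\reg{{\rm reg\,}}
\def\Prob{{\rm Prob}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Sharp bounds for Hilbert functions]{Sharp bounds for Hilbert functions of (singular) projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\P^N$ be a reduced variety of pure codimension $c$ and degree $d$, with arbitrary singularities. We prove that for $s\ge d-1$ it imposes at most as many conditions on forms of degree $s$ as $d$ general linear spaces do. If $N+1\ge cd$ this holds for all $s$. There is a similar result for vanishing to higher order. As consequences we determine the largest possible Hilbert function in all degrees, asymptotically as $N\to\infty$, and, up to an absolute constant, the degree needed to put $X$ on a hypersurface when $2c\le N+1$.
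\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^N$ be a reduced, possibly reducible, variety of pure dimension $n$, codimension $c=N-n\ge1$ and degree $d$. Let $J_X\subset S=\C[z_0,\ldots,z_N]$ be its ideal. In \cite{And}, Andersson builds Koppelman formulas on $X$ from a free resolution of $S/J_X$. They account for the surjectivity of the restriction mapping
\begin{equation}\label{restr}
S_s\to H^0(X,\Ok_X(s))
\end{equation}
when $s\ge\reg X-1$. In applications one usually knows the degree of $X$ but not a resolution, so it is natural to ask what the degree alone says about \eqref{restr}.

If $X$ is smooth, then $\reg X$ is bounded linearly in $d$, \cite{BEL}. The conjecture of Eisenbud and Goto, \cite{EG}, would have given $\reg X\le d$ for every irreducible $X$. However, McCullough and Peeva, \cite{MP}, showed that no polynomial in $d$ bounds the regularity. The purpose of this paper is to show that the rank of \eqref{restr}, i.e., the Hilbert function $H_X(s)=\dim(S/J_X)_s$, nevertheless obeys a sharp bound in the range $s\ge d-1$.

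The standard estimate is Chardin's, \cite{Ch},
\begin{equation}\label{chardin}
H_X(s)\le d\binom{s+n}{n},
\end{equation}
which improves on Nesterenko's, \cite{Ne}; see also \cite{So}. For large $s$ it is attained by $d$ disjoint linear spaces, but these exist only if $2n<N$. Our main result is sharp in every dimension and codimension.

\begin{thm}\label{main}
If $s\ge d-1$, then
\begin{equation}\label{incl}
H_X(s)\le\sum_{1\le j\le N/c}(-1)^{j-1}\binom dj\binom{s+N-jc}{N-jc}.
\end{equation}
Equality holds for a union $Y$ of $d$ general linear spaces of codimension $c$. If $N+1\ge cd$, then $H_X(s)\le H_Y(s)$ for all $s$.
\end{thm}

The first term in \eqref{incl} is \eqref{chardin}, and the others come from the intersections of the linear spaces. The theorem says that these corrections apply to every $X$, whatever its components and singularities are.

Let $\bigoplus_iS(-d_k^i)$ be the $k$th module in a graded free resolution of $S/J_X$, as in \cite{And}. Passing to cones we get an inequality in which $N$ does not occur.

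\begin{cor}\label{series}
For $0<t<1$,
\begin{equation}\label{kpol}
\sum_{k\ge1}(-1)^{k-1}\sum_i t^{d_k^i}\ \ge\ \big(1-(1-t)^c\big)^d.
\end{equation}
Equality holds for hypersurfaces, and for $Y$ if $N+1\ge cd$.
\end{cor}

For unions of coordinate subspaces, \eqref{kpol} is a case of Harris' correlation inequality, \cite{Ha}. The corollary lets us reach the degrees below $d-1$.

\begin{thm}\label{asymp}
Fix $c$. As $N\to\infty$ we have, uniformly in $d\ge1$ and $s\ge0$,
$$
\max_X\frac{H_X(s)}{\dim S_s}=1-\Big(1-\Big(1+\frac{s}{N+1}\Big)^{-c}\Big)^d+o(1).
$$
\end{thm}

Thus, for large $d$, where \eqref{chardin} allows a proportion $\lambda$ of $\dim S_s$, the true maximum is about $1-e^{-\lambda}$. In particular $X$ has many equations in degrees where \eqref{chardin} gives no information. Let $\omega(X)$ be the least degree of a hypersurface that contains $X$.

\begin{thm}\label{least}
Let $\Lambda=cd/(N+1)$ and $\Omega=(N+1)\big((1+\Lambda)^{1/c}-1\big)$. Then $\omega(X)\le7\Omega$. If $2c\le N+1$, there is an $X$ with $\omega(X)\ge\Omega/64$.
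\end{thm}

In codimension two with $d\ge N$, for instance, the correct order is $\sqrt{Nd}$, whereas \eqref{chardin} gives $N\sqrt d$.

\begin{remark}
We obtain no bound for $\reg X$. In particular we do not settle the Eisenbud--Goto conjecture for smooth $X$. We also do not know whether $H_X(s)\le H_Y(s)$ when both $s<d-1$ and $N+1<cd$. For $c,d\ge2$ our extremal examples are reducible.
\end{remark}

The Hilbert function of $Y$ for $s\ge d-1$ is known from work of Derksen and Sidman, Conca and Herzog, and Derksen, \cite{DS,CH,De}. What is new is the comparison with an arbitrary $X$. Over a finite cover $B$ of $\P^n$, the variety $X$ splits into $d$ sections of a $\P^c$-bundle, and these can be moved independently. To count equations on $B$ without loss we need a sheaf on $B$ with the cohomology of $\Ok_{\P^n}$. Such sheaves cannot be expected in general, cf.\ \cite{Ang}. In positive characteristic they exist asymptotically, by a construction of Ma, \cite{Ma}, see also Iyengar, Ma and Walker, \cite{IMW}, and this is enough.

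Section~\ref{prel} recalls that construction. Sections in general position are treated in Section~\ref{gen}, and Theorem~\ref{main} is proved in Section~\ref{cover}, for any order of vanishing. Theorems~\ref{asymp} and~\ref{least} are proved in Sections~\ref{all} and~\ref{hyp}. Section~\ref{nonred} concerns non-reduced structures.

\section{Some preliminaries}\label{prel}

For a homogeneous ideal $J\subset S$ let
$$
\Pi_J(t)=(1-t)^{N+1}\sum_s\dim J_s\,t^s.
$$
This is a polynomial, and it is unchanged if variables are added to $S$. The left hand side of \eqref{kpol} is $\Pi_{J_X}(t)$. If $J_1,\ldots,J_g$ are generated by forms in disjoint sets of variables, then their intersection is their tensor product. Hence $\Pi_{\cap J_i}=\prod\Pi_{J_i}$, and the least degrees of nonzero elements add up.

Fix $m\ge1$. Let $J_X^{(m)}$ be the ideal of polynomials whose divided derivatives of order less than $m$ vanish on $X$. The ideal $(u_1,\ldots,u_c)^m$ in a polynomial ring has a linear resolution: the $j$th module, $j\ge0$, is generated in degree $m+j$. Its polynomial $\Pi$ is
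\begin{equation}\label{phi}
\varphi_m(t)=1-(1-t)^c\sum_{j<m}\binom{j+c-1}{c-1}t^j.
\end{equation}
Write $\varphi_m(t)^d=\sum\gamma_jt^j$ and set
$$
Q(s)=\sum_j\gamma_j\binom{s-j+N}{N},
$$
where the binomial coefficients are read as polynomials in $s$. Thus $Q(s)$ is the coefficient of $t^s$ in $\varphi_m^d/(1-t)^{N+1}$ for large $s$. If $m=1$, the binomial theorem shows that $\binom{s+N}N-Q(s)$ is the right hand side of \eqref{incl}.

\smallskip
Let $k$ be an algebraically closed field and $R=k[x_0,\ldots,x_n]$, $n\ge1$. Let $R'\supset R$ be a graded domain that is finite over $R$ and generated in degree one. Then $B={\rm Proj}\,R'$ has a finite surjective mapping $\pi$ to $\P^n$. Put $L=\pi^*\Ok(1)$. To a coherent sheaf $\F$ on $B$ we associate the graded $R'$-module
$$
M=\bigoplus_{j\ge0}H^0(B,\F\otimes L^j).
$$

The next lemma is due to Ma, \cite{Ma,IMW}. We include the proof. Here $q$ runs through the powers of $p$, and the constants in $O(\cdot)$ may depend on all fixed data, but not on $q$.

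\begin{lma}\label{ulrich}
If $k$ has characteristic $p>0$, there are $\kappa>0$ and coherent sheaves $\F_q$ on $B$ such that, for all $i$ and $j$,
$$
h^i(B,\F_q\otimes L^j)=\kappa q^nh^i(\P^n,\Ok(j))+O(q^{n-1}).
$$
\end{lma}

\begin{proof}
Multiplication of binary linear forms is a finite mapping $(\P^1)^n\to\P^n$ that pulls back $\Ok(1)$ to $\Ok(1,\ldots,1)$. Let $Z=B\times_{\P^n}(\P^1)^n$, with projections $f$ to $B$ and $g$ to $(\P^1)^n$. Let $A_j=\Ok(j+1,\ldots,j+n)$, let $\Phi$ be the $q$th power absolute Frobenius mapping of $B$, and put
$$
\F_q=\Phi_*f_*g^*A_0^q.
$$
Since $k$ is perfect and $\Phi^*L=L^q$, the projection formula gives
$$
h^i(\F_q\otimes L^j)=h^i(\G\otimes A_j^q),\qquad \G=g_*\Ok_Z.
$$
Let $r>0$ be the rank of $\G$. For large $a$, the sheaf $\Ok(-a,\ldots,-a)^{\oplus r}$ has mappings to $\G$ and to $\Ok^{\oplus r}$ that are generically isomorphisms. Their kernels and cokernels have supports of dimension less than $n$. When they are twisted by $A_j^q$, their cohomology therefore has dimension $O(q^{n-1})$, see \cite[Proposition~1.31]{Deb}. Thus
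$$
h^i(\G\otimes A_j^q)=r\,h^i(A_j^q)+O(q^{n-1}).
$$
By the K\"unneth formula, $h^i(A_j^q)=n!\,q^nh^i(\P^n,\Ok(j))+O(q^{n-1})$. We can thus take $\kappa=r\,n!$.
\end{proof}

\begin{lma}\label{free}
Let $M$ be the module of $\F_q$. For each $j\ge0$, the multiplication $R_j\otimes_kM_0\to M_j$ has kernel and cokernel of dimension $O(q^{n-1})$.
\end{lma}

\begin{proof}
The Koszul complex of $x_0,\ldots,x_n$ remains exact when tensored by $\F_q\otimes L^j$. For $j\ge1$ the cokernel of $R_1\otimes M_{j-1}\to M_j$ therefore has dimension at most
$$
\sum_{i=1}^n\binom{n+1}{i+1}h^i(\F_q\otimes L^{j-1-i}),
$$
which is $O(q^{n-1})$ by Lemma~\ref{ulrich}. The statement about the cokernel follows by induction. The statement about the kernel follows from it, since both $R_j\otimes M_0$ and $M_j$ have dimension $\kappa q^n\binom{j+n}n+O(q^{n-1})$.
\end{proof}

\section{Sections in general position}\label{gen}

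Let $y=(y_1,\ldots,y_c)$ be new variables of degree one. Let $b=(b_1,\ldots,b_d)$, where each $b_i$ is in $(R'_1)^c$. For any $R'$-module $M$ we have the Taylor mapping
$$
\ev_b\colon M[y]\to M^\ell,\qquad \ell=d\binom{m+c-1}{c},
$$
that takes $\psi(y)$ to the coefficients of the monomials of degree less than $m$ in $\psi(b_i+y)$, $i=1,\ldots,d$. It is obtained from the mapping for $M=R'$ by tensoring with $M$.

Fix $s\ge md-1$ and let $M$ be the module of a sheaf $\F$. On the finite-dimensional space $M[y]_s$ the mapping $\ev_b$ depends polynomially on $b$. Its rank there thus attains its maximum $r(\F)$ on a nonempty Zariski open set $\mathcal U$ of tuples $b$.

\begin{prop}\label{rank}
{\rm(i)} For the sheaves in Lemma~\ref{ulrich},
$$
r(\F_q)=\kappa q^n\Big(\binom{s+N}N-Q(s)\Big)+O(q^{n-1}).
$$
{\rm(ii)} If $R'=R$ and $\F=\Ok_{\P^n}$, then $r(\F)=\binom{s+N}N-Q(s)$, in any characteristic.
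\end{prop}

\begin{proof}
The blow-up of $\P^N={\rm Proj}\,R[y]$ along $\{x=0\}$ is a $\P^c$-bundle over $\P^n$. Let $\tau\colon P\to B$ be its pull-back to $B$, and let $\Ok_P(1)$ be the pull-back of $\Ok_{\P^N}(1)$. Then $\tau_*\Ok_P(1)=L\oplus\Ok^{\oplus c}$ and
$$
H^0(P,\tau^*\F(s))=M[y]_s.
$$
For each $j$, at most one of the sheaves $R^i\tau_*\Ok_P(j)$ is nonzero, and it is a sum of powers of $L$ with exponents that do not depend on $B$. When $B=\P^n$ we have $h^i(P,\Ok_P(j))=h^i(\P^N,\Ok(j))$. It therefore follows from Lemma~\ref{ulrich} that
\begin{equation}\label{onP}
h^i(P,\tau^*\F_q(j))=\kappa q^nh^i(\P^N,\Ok(j))+O(q^{n-1}).
\end{equation}

The $c$ sections $y-b_i$ of $\Ok_P(1)$ cut out a section $\sigma_i$ of $\tau$. Let $\I_i$ be its ideal sheaf and put
$$
\K=\bigcap_i\I_i^m\,\tau^*\F.
$$
The kernel of $\ev_b$ on $M[y]_s$ is then $H^0(P,\K(s))$.

We claim that there is a $b\in\mathcal U$ with the following property. For every nonempty set $I$ of indices, the $c|I|$ sections $y-b_i$, $i\in I$, form a regular sequence on $\tau^*\F$ at each point of $\bigcap_{i\in I}\sigma_i$ in its support.

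To see this, let $i_0=\min I$. The sequence $y-b_{i_0}$ is regular, with quotient $\F$. So it is enough that the entries of $b_i-b_{i_0}$, $i\in I\setminus\{i_0\}$, are successive non-zero-divisors on $\F$. Choose the entries $b_{ij}$ one at a time, in lexicographic order. At each step we require that finitely many sections $b_{ij}-b_{i_0j}$ do not vanish identically on the associated subvarieties of finitely many sheaves that are already determined. Since $R'_1$ has no base points, this excludes finitely many proper affine subspaces of $R'_1$. We also require that the entries chosen so far extend to a point of $\mathcal U$, which is a nonempty open condition. The claim follows.

Fix such a $b$. Substituting $y-b_i$ for $u$ in the linear resolution of $(u_1,\ldots,u_c)^m$ gives a complex $C^{(i)}$ of vector bundles on $P$. Let $C=C^{(1)}\otimes\cdots\otimes C^{(d)}$. Then
$$
C_j=\Ok_P(-md-j)^{\oplus\beta_j},\qquad\sum_j(-1)^j\beta_jt^{md+j}=\varphi_m(t)^d.
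$$

We verify that $C\otimes\tau^*\F$ is a resolution of $\K$. Take a point of $P$, let $E$ be the stalk of $\tau^*\F$ there, and let $I$ be the set of $i$ such that $\sigma_i$ contains the point. For $i\notin I$ the augmented complex $C^{(i)}\to\Ok_P$ is split exact near the point, so these factors can be omitted. Let $k[u_{ij}]_{i\in I}$ act on $E$ through the entries of $y-b_i$, in a local frame. They form a regular sequence, so $E$ is flat over this ring by the local criterion of flatness. Over the polynomial ring, the tensor product of the resolutions resolves $\bigcap_{i\in I}(u_{i1},\ldots,u_{ic})^m$, since the sets of variables are disjoint. By flatness, $C\otimes E$ resolves the stalk of $\K$.

It follows that
$$
h^i(\K(s))\le\sum_j\beta_j\,h^{i+j}\big(\tau^*\F(s-md-j)\big).
$$
If $i\ge1$ and $i+j\le N$, then $s-md-j\ge-N$, so $H^{i+j}(\P^N,\Ok(s-md-j))=0$. For $\F=\F_q$ we conclude from \eqref{onP} that $h^i(\K(s))=O(q^{n-1})$ when $i\ge1$. Hence
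$$
h^0(\K(s))=\sum_j(-1)^j\beta_j\,\chi\big(\tau^*\F_q(s-md-j)\big)+O(q^{n-1})=\kappa q^nQ(s)+O(q^{n-1}).
$$
The tuple $b$ depends on $q$, but these estimates do not depend on $b$. Since $\dim M[y]_s=\kappa q^n\binom{s+N}N+O(q^{n-1})$, we get (i). In case (ii) the same computation holds without error terms.
\end{proof}

\section{A splitting cover associated to $X$}\label{cover}

The case $m=1$ of the following result gives Theorem~\ref{main} and Corollary~\ref{series}.

\begin{thm}\label{mult}
If $s\ge md-1$, then $\dim(J_X^{(m)})_s\ge Q(s)$, with equality for a union $Y$ of $d$ general linear spaces. If $N+1\ge cd$, then $\dim(J_X^{(m)})_s\ge\dim(J_Y^{(m)})_s$ for all $s$. For every $N$,
\begin{equation}\label{pim}
\Pi_{J_X^{(m)}}(t)\ge\varphi_m(t)^d,\qquad0<t<1.
\end{equation}
\end{thm}

\begin{proof}
If $n=0$, then $Q(s)=\dim S_s-\ell$, and the first statement is the elementary fact that $d$ points of multiplicity $m$ impose $\ell$ independent conditions in degree $s\ge md-1$. So assume that $n\ge1$. The equality for $Y=\bigcup_i\{y=b_i(x)\}$ is Proposition~\ref{rank}~(ii).

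\smallskip
To prove the inequality we first pass to positive characteristic. The ideal $J_X$ is defined over a finitely generated subring of $\C$. After inverting one element of that ring, we may assume that $S/J_X$ is free over it in each degree, and that the geometric fibres are reduced and of pure dimension. We may also assume that the mapping
$$
S_s\to\bigoplus_{|\gamma|<m}(S/J_X)_{s-|\gamma|},
$$
given by the divided derivatives, has constant rank. Its kernel is $(J_X^{(m)})_s$. Taking a closed geometric fibre, we may thus work over an algebraically closed field $k$ of characteristic $p>0$.

\smallskip
Choose a smooth point on each component of $X$. Choose coordinates $z=(x,y)$ so that $\{x=0\}$ meets neither $X$ nor the tangent spaces at these points. Then $A=S/J_X$ is finite and torsion free over $R=k[x]$. If $K$ is the field of fractions of $R$, then $A\otimes_RK$ is a product of separable field extensions, of total degree $d$. So there are $d$ homomorphisms of $R$-algebras $A\to\overline K$, and they take $y$ to distinct points $a_1,\ldots,a_d\in\overline K^c$.

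Let $R'\subset\overline K$ be generated over $R$ by the entries of the $a_i$. It is the quotient of the finite graded $R$-algebra $A\otimes_R\cdots\otimes_RA$ by a prime that lies over $(0)$. Such a prime is minimal and hence homogeneous. Thus $R'$ is a graded ring as in Section~\ref{prel}, and $a_i\in(R'_1)^c$. Its field of fractions is $K'=R'\otimes_RK$. By separability, $J_XK'[y]$ is the ideal of the points $a_i$. Therefore
\begin{equation}\label{split}
J_X^mK'[y]=\bigcap_i(y-a_i)^m=\ker\big(\ev_a\colon K'[y]\to(K')^\ell\big).
\end{equation}

Let $J=S\cap J_X^mK[y]$. An element of $J$ vanishes to order $m$ at a general point of each component of $X$, so $J\subset J_X^{(m)}$. The $R$-module $S/J$ is finite and torsion free, of rank $\ell$. Hence there is an $R$-linear mapping $\iota\colon S\to R^\ell$ with kernel $J$. By \eqref{split}, $\iota\otimes K'$ factors through $\ev_a$. After multiplying $\iota$ by a nonzero element of $R$, we may assume that $\iota\otimes R'=\Psi\circ\ev_a$ for a matrix $\Psi$ with entries in $R'$. Consequently, for every $R'$-module $M$,
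\begin{equation}\label{factor}
\iota\otimes M=\Psi\circ\ev_a\quad\text{on}\quad S\otimes_RM=M[y].
\end{equation}

\smallskip
Now let $M$ be the module of $\F_q$, and let $W=\iota(S_s)$. This is a fixed finite-dimensional subspace of $R^\ell$. The image of $M[y]_s$ under $\iota\otimes M$ contains the image of the multiplication $W\otimes_kM_0\to M^\ell$. By Lemma~\ref{free}, the kernel of this multiplication has dimension $O(q^{n-1})$. In view of \eqref{factor} we get
$$
\kappa q^n\dim W-O(q^{n-1})\ \le\ {\rm rank}\big(\ev_a|_{M[y]_s}\big)\ \le\ r(\F_q).
$$
We apply Proposition~\ref{rank}~(i), divide by $\kappa q^n$ and let $q\to\infty$. This gives $\dim W\le\dim S_s-Q(s)$, that is, $\dim(J\cap S_s)\ge Q(s)$. The first statement is proved.

\smallskip
If $N+1\ge cd$, the components of $Y$ are defined by disjoint sets of coordinates. Then $J_Y^{(m)}$ has no nonzero elements of degree less than $md$, and the second statement follows from the first. Moreover $\Pi_{J_Y^{(m)}}=\varphi_m^d$, so \eqref{pim} holds in this case. In general, we replace $X$ by the cone defined by the same equations in more variables. This changes neither $c$, $d$ nor $\Pi_{J_X^{(m)}}$.
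\end{proof}

\section{Estimates in all degrees}\label{all}

From now on we write $\nu=N+1$. For a homogeneous ideal $J$ let $r_s=\dim J_s/\dim S_s$. The following fact is classical.

\begin{lma}\label{mono}
The sequence $r_s$ is nondecreasing.
\end{lma}

\begin{proof}
We may replace $J$ by an initial ideal. Choose a monomial $z^\alpha$ of degree $s$ uniformly at random, and multiply it by $z_j$ with probability $(\alpha_j+1)/(s+\nu)$. Each monomial of degree $s+1$ then arises with the same probability. If $z^\alpha$ is in $J$, so is the product.
\end{proof}

Let $\xi$ be a random variable with $\Prob(\xi=s)=(1-t)^\nu t^s\dim S_s$. It is a sum of $\nu$ independent geometric variables. If $u=t/(1-t)$, it has mean $\nu u$ and variance $\nu u(1+u)$. Since $\Pi_J(t)$ is the expected value of $r_\xi$, Lemma~\ref{mono} shows that $\Pi_J$ is nondecreasing on $(0,1)$, and that
\begin{equation}\label{sandwich}
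r_s-\Prob(\xi<s)\le\Pi_J(t)\le r_s+\Prob(\xi>s).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Let $F(u)=(1-(1+u)^{-c})^d$, so that \eqref{kpol} reads $\Pi_{J_X}(t)\ge F(u)$. Let $u_0=s/\nu$. We must show that the minimum of $r_s$ over all $J=J_X$ is $F(u_0)+o(1)$.

As a function of $\log(1+u)$, $F$ has derivative at most $c$. Put $\eta=\nu^{-1/3}$ and define $u_\pm$ by $1+u_\pm=(1\pm\eta)(1+u_0)$. For large $\nu$ we have $|F(u_\pm)-F(u_0)|\le2c\eta$, where $F(u_-)$ means $0$ if $u_-\le0$. By Chebyshev's inequality, $\Prob(\xi>s)$ for $u=u_->0$, and $\Prob(\xi<s)$ for $u=u_+$, are both at most $3/(\nu\eta^2)=3\eta$. From \eqref{sandwich} we thus get
$$
r_s\ge F(u_0)-(2c+3)\eta
$$
for every $X$.

For the opposite inequality it is enough, again by \eqref{sandwich}, to find $X$ such that $\Pi_{J_X}(t)\le F(u)+o(1)$ uniformly in $t$ and $d$. Take $g=\lfloor\nu/(c+1)\rfloor$ disjoint groups of $c+1$ variables. Write $d=d_1+\cdots+d_g$ with the $d_i\ge0$ as equal as possible. Let $J_i$ be generated by the ideal of $d_i$ general points of $\P^c$ in the $i$th group, and let $J_X=\bigcap J_i$. If $d\le g$, then $\Pi_{J_X}(t)=F(u)$.

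Assume that $d>g$, so that $1\le d_i\le2d/g$, and put $\lambda=d(1-t)^c$. The Hilbert function of $d_i$ general points equals $d_i$ from some degree $s_i\le c\,d_i^{1/c}$ on. Therefore
$$
1-\Pi_{J_i}(t)\ge d_i(1-t)^ct^{s_i}\ge d_i(1-t)^c\big(1-c(2\lambda/g)^{1/c}\big),
$$
and hence
$$
\Pi_{J_X}(t)\le\exp\big(-\lambda(1-c(2\lambda/g)^{1/c})\big).
$$
Fix $\lambda_0$. For $\lambda\le\lambda_0$, both the right hand side and $F(u)=(1-\lambda/d)^d$ are $e^{-\lambda}+o(1)$, since $d>g\to\infty$. For $\lambda>\lambda_0$ we have $\Pi_{J_X}(t)\le e^{-\lambda_0}+o(1)$ by monotonicity. As $\lambda_0$ is arbitrary, the theorem follows.
\end{proof}

\section{Hypersurfaces containing $X$}\label{hyp}

Let $\omega$ be the least degree of a nonzero element of $J$, and put $\theta=2/(1+t)$. The expected value of $\theta^\xi$ is $(1+t)^\nu$, so
$$
\Pi_J(t)\le\Prob(\xi\ge\omega)\le(1+t)^\nu\theta^{-\omega}.
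$$
Since $\log\theta\ge(1-t)/2$, we obtain
\begin{equation}\label{chernoff}
\tfrac12(1-t)\,\omega\le\nu t-\log\Pi_J(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{least}]
Choose $u=t/(1-t)$ so that $(1+u)^c=1+\Lambda$. Then $\Omega=\nu u$. By \eqref{kpol},
$$
-\log\Pi_{J_X}(t)\le d\log(1+1/\Lambda)\le\nu/c,
$$
and so \eqref{chernoff} gives
$$
\omega(X)\le2\nu u+2\nu(1+u)/c.
$$
If $\Lambda\ge1$, then $cu\ge\log2$, and this is at most $7\Omega$. If $\Lambda\le1$, then $\Omega\ge d\log2$, and we use the bound $\omega(X)\le d$, which follows from \eqref{kpol} as $t\to0$.

\smallskip
Now assume that $2c\le\nu$. Adding components does not decrease $\omega$, so it is enough to find examples of degree at most $d$.

If $\Lambda\le16$, take $\min(d,\lfloor\nu/c\rfloor)$ linear spaces defined by disjoint sets of coordinates. Then $\omega\ge d/32\ge\Omega/32$.

If $\Lambda>16$, put $\rho=\Lambda^{1/c}$. We claim that in $2c$ variables there is a union of at most $\Lambda$ linear spaces of codimension $c$ with
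\begin{equation}\label{block}
\omega\ge c(\rho-1)/15.
\end{equation}
Suppose first that $\rho\le16$. Let $b=\lfloor\frac14\log_2\Lambda\rfloor$, so that $1\le b\le c$. Divide the variables into at most $4b$ blocks, each of size at most $c/b$. For each choice of $b$ blocks, take a coordinate subspace of $\C^{2c}$ of dimension $c$ that contains the corresponding axes. There are at most $2^{4b}\le\Lambda$ such spaces. The ideal of their union is monomial and contains no monomial of degree at most $b$. Thus $\omega\ge\frac c4\log_2\rho$, which implies \eqref{block} by concavity.

Suppose next that $\rho>16$. Let $b=\lfloor c\rho/3-c\rfloor$, and take $\binom{b+c}c$ general points of $\P^c$, using $c+1$ of the variables. Their number is at most $(3(b+c)/c)^c\le\Lambda$, and $\omega\ge b+1\ge c\rho/4$. The claim is proved.

Place such a configuration in each of $\lfloor\nu/2c\rfloor\ge\nu/4c$ disjoint groups of variables. The union has degree at most $d$, and $\omega\ge\nu(\rho-1)/60$. By concavity, $(1+\Lambda)^{1/c}-1\le\frac{16}{15}(\rho-1)$. Hence $\omega\ge\Omega/64$.
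\end{proof}

\begin{remark}
Neither $\Pi_{J_X}$ nor the least degree changes when we divide by a sequence of linear forms that is regular on $S/J_X$. By the Auslander--Buchsbaum formula, the upper bound in Theorem~\ref{least} therefore holds with $N+1$ replaced, in both $\Lambda$ and $\Omega$, by the length of the minimal free resolution of $S/J_X$.
\end{remark}

\section{The non-reduced case}\label{nonred}

Let $X'$ be a subscheme of pure dimension whose underlying reduced space is $X$. Its ideal contains $J_X^{(m)}$ for some $m$, so Theorem~\ref{mult} bounds its Hilbert function in terms of $m$ and $\deg X$. These bounds are sharp, as stated there. One cannot use the degree of $X'$ instead.

\begin{ex}
The ideal $J=(y_1,y_2)^2+(x_0^ay_1+x_1^ay_2)$ defines a double line in $\P^3$. As $a\to\infty$, $\Pi_J(t)$ tends to $3t^2-2t^3$, which is less than $(1-(1-t)^2)^2$.
\end{ex}

Finally we let $m\to\infty$. Let $\omega_m(X)$ be the least degree of a nonzero element of $J_X^{(m)}$, and let $\hat\omega(X)=\lim\omega_m(X)/m$ be the Waldschmidt constant. If $\Lambda\le1$, its maximal value is $d$, by Theorem~\ref{mult}.

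\begin{prop}
If $\Lambda\ge1$, then
$$
\frac18\,\frac\nu c\,\Lambda^{1/c}\le\max_X\hat\omega(X)\le24\,\frac\nu c\,\Lambda^{1/c}.
$$
\end{prop}

\begin{proof}
Let $\sigma=c\Lambda^{-1/c}/6$ and $t=1-\sigma/m$. By \eqref{phi},
$$
\limsup_{m\to\infty}\big(1-\varphi_m(t)\big)\le\frac{\sigma^c}{c!}\le\frac1{2\Lambda}.
$$
From \eqref{pim} and \eqref{chernoff} we get $\sigma\hat\omega(X)/2\le\nu+d/\Lambda\le2\nu$. This is the upper bound.

For the lower bound let $b=\lfloor\Lambda^{1/c}\rfloor$. In each of $\lfloor\nu/(c+1)\rfloor\ge\nu/4c$ disjoint groups of $c+1$ variables, take a reduced complete intersection of $c$ forms of degree $b$. The union has degree at most $d$. For a complete intersection, $J^{(m)}$ is the ordinary power, so each group contributes $b\ge\Lambda^{1/c}/2$ to $\hat\omega$.
\end{proof}

\end{document}
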